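\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Lam}{\Lambda}
\newcommand{\sub}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ga}{\mathsf a}
\newcommand{\gb}{\mathsf b}
\newcommand{\gc}{\mathsf c}
\newcommand{\gd}{\mathsf d}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\title[Growth of approximate groups]{Internal and external growth of approximate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{20F69, 20F65, 20E08, 20N99}
\keywords{Approximate groups, intermediate growth, groups acting on rooted trees, Lie models}

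\begin{abstract}
We construct an approximate group of intermediate internal growth such that
every approximate group commensurable with it has exponential external growth.
This answers a question of Cordes, Hartnick and Toni\'c. We also show that an
approximate group of subexponential internal growth is always commensurable
with one that generates an amenable group.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the growth of infinite approximate groups. Carrying out a
program suggested in \cite{BH}, Cordes, Hartnick and Toni\'c \cite{CHT} attach
to an approximate group two growth functions, which agree for groups but not in
general. They prove that, in the case of polynomial growth, the discrepancy can
be removed by passing to a commensurable approximate group, and they leave open
whether this is so for the other growth types (\cite[Section 1.4]{CHT}). We
show that it is not, in Theorem \ref{main} below. The example is the preimage
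of a tube around an irrational line, in an extension of a group of intermediate
growth by $\Z^d$.

We first give the definitions and then state the results.

\subsection{Approximate groups}

A subset $\Lam$ of a group is an \emph{approximate subgroup} if
$1\in\Lam=\Lam^{-1}$ and $\Lam^2\sub\Lam F$ for some finite set $F$. We write
$\Lam^\infty$ for the group it generates. Two approximate subgroups of a group
are \emph{commensurable} if each is covered by finitely many translates of the
other. By symmetry, it does not matter on which side we translate. All
approximate groups below are countable.

\subsection{Internal and external growth}

Give $\Lam$ the restriction of a proper left-invariant metric on $\Lam^\infty$.
Its coarse equivalence class depends only on the commensurability class of
$\Lam$.

\begin{defn}
(See \cite{CHT}) The approximate group $\Lam$ is \emph{geometrically finitely
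generated} if it is coarsely equivalent to a geodesic metric space.
\end{defn}

Such a $\Lam$ is coarsely equivalent to a connected graph of bounded degree,
which is unique up to quasi-isometry. The growth of this graph is the
\emph{internal growth} of $\Lam$. Moreover, $\Lam^\infty$ is finitely
generated, and the \emph{external growth} of $\Lam$ counts the elements of
$\Lam$ in the balls of a word metric on $\Lam^\infty$. Growth is
\emph{intermediate} if it is subexponential but not polynomially bounded.

The internal growth is a commensurability invariant, and it is a lower bound
for the external growth. The latter can be much larger. For example, let $\Z$
act on $\Z^2$ by a hyperbolic matrix and let $\Lam\sub\Z^2\rtimes\Z$ be the
preimage of $\{-1,0,1\}$. Its internal growth is quadratic and its external
growth is exponential. But $\Lam$ is commensurable with $\Z^2$, where the
difference disappears. The following version of Gromov's theorem, which rests
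on \cite{Hr} and \cite{BGT}, says that such a repair is always possible in the
polynomial case.

\begin{fact}[\cite{CHT}]\label{gromov}
A geometrically finitely generated approximate group of polynomial internal
growth is commensurable with one that generates a nilpotent group, and hence
with one of polynomial external growth.
\end{fact}

Exponential internal growth forces exponential external growth. So among the
three classes of growth, the case to be decided is the intermediate one.

\subsection{Results}

We write $\|\cdot\|$ for the maximum norm on $\Z^d$. Distances in $\R^d$ are
Euclidean.

\begin{defn}\label{admissible}
Let $d\ge2$. A unit vector $u\in\R^d$ is \emph{admissible} if its coordinates
are linearly independent over $\Q$ and, for some $c_0$, there are infinitely
many nonzero $\lambda\in\Z^d$ with
\begin{equation}\label{dioph}
|\lambda\cdot u|\le c_0\|\lambda\|^{-3}.
\end{equation}
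\end{defn}

For $d\ge4$ the second condition is automatic, by Dirichlet's pigeonhole
argument. For $d=2$, every unit vector whose slope is a Liouville number is
admissible. Given a semidirect product $\Gamma=N\rtimes\Z^d$, with projection
$\pi:\Gamma\to\Z^d$, we put
$$\Lam_u=\{g\in\Gamma:\dist(\pi(g),\R u)\le\sqrt d\}.$$
In Sections \ref{sec-filters} and \ref{sec-group} we prove:\medskip

\noindent\textbf{Theorem \ref{main}.} \emph{For every admissible $u\in\R^d$
there is a semidirect product $\Gamma=N\rtimes\Z^d$, with $N$ finitely
generated, such that:\\
(i) $\Lam_u$ is a geometrically finitely generated approximate group of
intermediate internal growth.\\
(ii) Every approximate group commensurable with $\Lam_u$, in any group
containing $\Gamma$, has exponential external growth.}\medskip

In particular, $\Lam_u$ is not commensurable with an approximate group that
generates a group of subexponential growth. A weaker analogue of Fact
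\ref{gromov} does hold. In Section \ref{sec-near} we deduce it from theorems of
Hrushovski, Massicot--Wagner and Breuillard--Gelander.\medskip

\noindent\textbf{Theorem \ref{model}.} \emph{Let $\Lam$ be a geometrically
finitely generated approximate group of subexponential internal growth. Then
there are a subgroup $\Gamma'\leqslant\Lam^\infty$, a homomorphism $\psi$ from
$\Gamma'$ to a connected nilpotent Lie group, and a compact identity
neighborhood $V$, such that $\psi^{-1}(V)$ is an approximate group which is
commensurable with $\Lam$ and generates $\Gamma'$. The group $\Gamma'$ is
amenable.}

\subsection{The method}

The group $N$ is generated by rooted and directed automorphisms of a rooted
tree, as in the constructions of Grigorchuk \cite{Gr} and their descendants
(see \cite{BGS}), together with one lamp. Every second level of the tree is a
\emph{filter}: a finite set with an entrance and an exit. A word whose image in
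$\Z^d$ stays near $\R u$ carries very few points from the entrance to the exit.
This causes much cancellation at the next level, and gives subexponential
internal growth. A word which may leave the tube can carry many points across
at once, at a small cost per point. These costs are summable over the levels,
and this gives exponential growth of $\Gamma$.

Several ingredients come from the theory of groups of intermediate growth. The
filters contain Schreier graphs of Grigorchuk's group, and we use the bound of
Bartholdi and Erschler \cite{BE} on its inverted orbits, as well as their use
of lamps to turn large inverted orbits into growth. We make the directed
generators commute by letting them act at different vertices, a device used in
\cite{BE2}. Bounding growth by counting the passages through a piece of a
Schreier graph is an idea of Nekrashevych \cite{Ne}, developed in \cite{BNZ}.

\subsection{Notation}

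Groups act on the right, and $g^h=h^{-1}gh$. The length of a word $g$ is $|g|$.
We let $\Theta$ be the set of standard basis vectors of $\Z^d$ and their
negatives. The \emph{track} of a word, over an alphabet containing $\Theta$, is
the sequence of partial sums of its letters from $\Theta$. The word is
\emph{balanced} if its track ends at $0$, and \emph{$w$-narrow} if its track
stays within distance $w$ of $\R u$.

\section{Growth near an approximate subgroup}\label{sec-near}

\subsection{Counting words}

Let $\Gamma$ be a group with a finite symmetric generating set $S$ and the
corresponding left-invariant word metric. For $E\sub\Gamma$, let $E^{+r}$ be
the closed $r$-neighborhood of $E$. Let $b_S(E,L)$ be the number of elements
represented by words of length at most $L$ all of whose prefixes represent
elements of $E$. The set $E$ is \emph{$c$-connected} if any two of its points
are joined by a chain in $E$ with steps of length at most $c$, and
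\emph{coarsely connected} if this holds for some $c$.

\begin{lemma}\label{criterion}
An approximate subgroup $\Lam\sub\Gamma$ is geometrically finitely generated if
and only if it is coarsely connected. In that case, its internal growth is
subexponential if and only if $L\mapsto b_S(\Lam^{+r},L)$ is subexponential for
every $r$.
\end{lemma}
\begin{proof}
Coarse connectedness is clearly necessary, so assume it. Every power of $\Lam$
lies in a bounded neighborhood of $\Lam$. Hence there is an integer $c$ such
that $\Lam^2$ is $c$-connected and $\Lam^3\sub\Lam^{+c}$. Let $\mathcal G$ be
the graph on $\Lam$ joining points at distance at most $3c$. It has bounded
degree.

Given $r$, each of the finitely many elements of $\Lam^2$ of length at most $r$
is joined to $1$ by a $c$-chain in $\Lam^2$, with at most $k(r)$ steps, say. If
$x,y\in\Lam$ are at distance at most $r$, translate the chain for $x^{-1}y$ by
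$x$ and move its interior points to nearest points of $\Lam$. This gives a path
from $x$ to $y$ in $\mathcal G$ of length at most $k(r)$. So $\mathcal G$ is
connected and coarsely equivalent to $\Lam$.

The ball of radius $L$ about $1$ in $\mathcal G$ has at most
$b_S(\Lam^{+3c},3cL)$ vertices. Conversely, an element counted by
$b_S(\Lam^{+r},L)$ lies within distance $r$ of the ball of radius $k(2r+1)L$ in
$\mathcal G$. The second statement follows.
\end{proof}

\subsection{Tubes}

\begin{lemma}\label{tube}
Let $\Gamma=N\rtimes\Z^d$ with $N$ finitely generated, and let the coordinates
of $u$ be linearly independent over $\Q$.
\begin{enumerate}
\item $\Lam_u$ is a geometrically finitely generated approximate group.
\item If $\Gamma$ has exponential growth, then every approximate group $\Lam'$
commensurable with $\Lam_u$, in any group containing $\Gamma$, has exponential
external growth.
\end{enumerate}
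\end{lemma}
\begin{proof}
(1) The set $E=\pi(\Lam_u)$ is symmetric, and both $E$ and $E+E$ are at finite
Hausdorff distance from $\R u$. So $E$ is a coarsely connected approximate
subgroup of $\Z^d$. Then $\Lam_u=EN$ is an approximate subgroup, and it is
coarsely connected because $N$ is finitely generated.

(2) Cover $\Lam_u$ by finitely many left translates of $\Lam'$, each meeting
$\Lam_u$, and choose a point $x_i\in\Lam_u$ in each. Then
$\Lam_u\sub\bigcup_ix_i\Delta$, where $\Delta$ is the subgroup of $\Gamma$
generated by $\Lam_u^2\cap(\Lam')^2$. Since $N\sub\Lam_u$, the group
$\Delta\cap N$ has finite index in $N$. If $\lambda\in\Z^d$ is orthogonal to
$\pi(\Delta)$, then $v\mapsto\lambda\cdot v$ is bounded on $E$, so
$\lambda\cdot u=0$ and $\lambda=0$. Thus $\pi(\Delta)$ has finite index in
$\Z^d$, and $\Delta$ has finite index in $\Gamma$.

It follows that $\Delta$ is finitely generated, of exponential growth. Its ball
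of radius $L$ meets $O(L^d)$ cosets of $N$, so its ball of radius $2L$ contains
exponentially many elements of $N$. Finally, $\Delta\sub(\Lam')^\infty$, and
$\Delta\cap N\sub\Lam'F$ for some finite $F\sub(\Lam')^\infty$. Hence the balls
of $(\Lam')^\infty$ contain exponentially many elements of $\Lam'$.
\end{proof}

\subsection{Nilpotent models}

This subsection is not needed for the construction. The first fact is the
existence of locally compact models, which goes back to Hrushovski \cite{Hr}
and is due in this generality to Massicot and Wagner \cite{MW}.

\begin{fact}\label{mw}
Let $\Lam$ be an approximate group. Assume that the sets contained in some
power of $\Lam$ carry a left-invariant finitely additive measure $\mu$ with
$\mu(\Lam)=1$. Then there is a homomorphism $\psi_0$ from $\Lam^\infty$ to a
locally compact group, such that $\psi_0(\Lam)$ is relatively compact and the
preimage of some identity neighborhood lies in a power of $\Lam$.
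\end{fact}

The second is the theorem of Breuillard and Gelander on local growth
(\cite[Section 10]{BG}), which strengthens a result of Carri\`ere \cite{Ca}.

\begin{fact}\label{bg}
Let $\Delta$ be a finitely generated dense subgroup of a connected real Lie
group which is not nilpotent. Then $b_S(\Delta\cap V,L)$ grows exponentially in
$L$, for some finite symmetric generating set $S$ of $\Delta$ and some compact
identity neighborhood $V$.
\end{fact}

\begin{theorem}\label{model}
Let $\Lam$ be a geometrically finitely generated approximate group of
subexponential internal growth. Then there are a subgroup
$\Gamma'\leqslant\Lam^\infty$, a homomorphism $\psi$ from $\Gamma'$ to a
connected nilpotent Lie group, and a compact identity neighborhood $V$, such
that $\psi^{-1}(V)$ is an approximate group which is commensurable with $\Lam$
and generates $\Gamma'$. The group $\Gamma'$ is amenable.
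\end{theorem}
\begin{proof}
Let $\Gamma=\Lam^\infty$, and let $\mathcal G$ be as in the proof of Lemma
\ref{criterion}. For $x\in\Gamma$ choose a nearest point of $\Lam$, and let
$\nu(x)$ be its distance from $1$ in $\mathcal G$. For $s>0$ put
$$\mu_s(E)=\sum_{x\in E}\exp(-s\nu(x))\Big/\sum_{x\in\Lam}\exp(-s\nu(x)).$$
The denominator is finite by subexponential growth, and $\mu_s(\Lam^{+r})$ is
at most the size of an $r$-ball in $\Gamma$. For fixed $g$ and $r$, the
difference $\nu(xg)-\nu(x)$ is bounded on $\Lam^{+r}$. So an ultralimit of the
$\mu_s$, as $s\to0$, is a right-invariant finitely additive measure on the sets
contained in powers of $\Lam$. Composing it with inversion, we may apply Fact
\ref{mw} and obtain $\psi_0:\Gamma\to G_0$. We may assume that its image is
dense. Then the preimages of all relatively compact symmetric identity
neighborhoods of $G_0$ are approximate groups commensurable with each other,
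and hence with $\Lam$.

By the Gleason--Yamabe theorem (see \cite{Tao}), $G_0$ has an open subgroup
$G'$ whose quotient by a compact normal subgroup is a connected Lie group $G$.
Let $\Gamma'=\psi_0^{-1}(G')$, and let $\psi:\Gamma'\to G$ be the induced map.
For every compact symmetric identity neighborhood $V\sub G$, the set
$\psi^{-1}(V)$ is commensurable with $\Lam$. It generates $\Gamma'$, since $G$
is connected and $\psi$ has dense image. In particular $\Gamma'$ is finitely
generated, and by Lemma \ref{criterion} the function $b_S(\psi^{-1}(V),L)$ is
subexponential for every such $V$ and every finite symmetric generating set $S$
of $\Gamma'$.

By Fact \ref{bg}, $G$ is nilpotent. Since $\ker\psi\sub\psi^{-1}(V)$, every
finitely generated subgroup of $\ker\psi$ has subexponential growth. So
$\ker\psi$ is amenable, and therefore so is $\Gamma'$.
\end{proof}

\section{Filters}\label{sec-filters}

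\emph{From now on, $u\in\R^d$ is an admissible vector and $c_0$ is as in
Definition \ref{admissible}.}

\subsection{Crossings}

\begin{defn}
Let $I$ and $O$ be disjoint subsets of a finite set $Y$, and let
$s_1\cdots s_L$ be a word whose letters act as permutations of $Y$. The
\emph{trajectory} of $y\in Y$ is the sequence $y_i=ys_1\cdots s_i$,
$0\le i\le L$. A \emph{crossing} is a triple $(y,i,j)$ with $i<j$, $y_i\in I$,
$y_j\in O$, and $y_k\notin I\cup O$ for $i<k<j$.
\end{defn}

Call a permutation \emph{neutral} if it preserves both $I$ and $O$.

\begin{lemma}\label{neutral}
The number of crossings does not change if a run of consecutive neutral letters
is replaced by another such run, possibly empty, whose product agrees with that
of the first outside $I\cup O$.
\end{lemma}
\begin{proof}
A neutral letter is neither the first nor the last step of a crossing. So a
crossing either uses no letter of the run, or uses the whole run and stays
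outside $I\cup O$ during it.
\end{proof}

\subsection{Crossings in Grigorchuk's group}

Grigorchuk's group is generated by four involutions of the set of binary words.
The generator $\ga$ changes the first digit, and
\begin{align*}
(0x)\gb&=0(x\ga), & (0x)\gc&=0(x\ga), & (0x)\gd&=0x,\\
(1x)\gb&=1(x\gc), & (1x)\gc&=1(x\gd), & (1x)\gd&=1(x\gb).
\end{align*}
It is transitive on the words of each finite length, and $\la\ga,\gd\ra$ is
dihedral of order $8$. We need the following bound, in which one can take
$\alpha\approx0.7674$.

\begin{fact}[{\cite[Section 4]{BE}}]\label{inverted}
There are constants $C$ and $0<\alpha<4/5$ such that for every word
$s_1\cdots s_L$ in $\ga,\gb,\gc,\gd$, with $L\ge1$, the set
$\{1^\infty(s_1\cdots s_i)^{-1}:0\le i\le L\}$ has at most $CL^\alpha$
elements.
\end{fact}

Let $m\ge4$, $\ell=2^m$ and $\Omega=\{0,1\}^m$. Put $\omega_0=1^m$ and
$\omega_1=1^{m-1}0$. These two points are fixed by $\gb,\gc,\gd$. Any other
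point of $\Omega$ is moved by exactly two of $\gb,\gc,\gd$, both of which
change the digit after its first $0$. So, apart from loops and multiple edges,
the Schreier graph on $\Omega$ is a path of length $\ell-1$ from $\omega_0$ to
$\omega_1$. Each of its edges carries at least one of the labels $\ga,\gb,\gd$.

\begin{lemma}\label{grig}
There is an absolute constant $C_1$ such that a word in $\ga,\gb,\gd$ with $k$
occurrences of $\gb$ has at most $C_1\ell^{\alpha-1}k+C_1\ell$ crossings from
$\{\omega_0\}$ to $\{\omega_1\}$.
\end{lemma}
\begin{proof}
Write the word as $g_0\gb g_1\cdots\gb g_k$, with the $g_i$ words in $\ga,\gd$.
Replace each $g_i$ by $(\ga\gd)^4g_i'$, where $g_i'$ has length at most $4$ and
represents the same element as $g_i$. The prefixes of $(\ga\gd)^4$ run through
$\la\ga,\gd\ra$, so a trajectory which met $\omega_0$ or $\omega_1$ during
$g_i$ still meets it during the new block. No trajectory meets both during one
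block, since they are in different $\la\ga,\gd\ra$-orbits. Hence the number of
crossings has not decreased. The new word has length $L\le13(k+1)$.

Divide the times $0,\dots,L$ into at most $L/\ell+1$ intervals, each containing
at most $\ell$ times. Two crossings on one trajectory start at least
$2(\ell-1)$ steps apart. So the crossings which start in a given interval lie
on different trajectories, all of which visit $\omega_0$ in that interval. By
Fact \ref{inverted}, restricted to the first $m$ digits, there are at most
$C\ell^\alpha$ such trajectories. The total is at most
$C\ell^\alpha(13(k+1)/\ell+1)$.
\end{proof}

\subsection{Definition of the filters}\label{filterdef}

A filter has two parameters: an integer $M\ge2$, and a vector $\lambda\in\Z^d$
which satisfies \eqref{dioph} and has $q=\|\lambda\|\ge2$. Put
$$H=Mq^4,\qquad p=Mq^5,\qquad P=Hp,$$
and choose $\Omega$ so that $q^5\le\ell<2q^5$. The \emph{filter} is the set
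$$Y=\{0,1,\dots,H\}\times\Z/p\Z\times\Omega.$$
Note that $|Y|\le4M^2q^{14}$. We view $Y$ as $H+1$ copies of
$\Z/p\Z\times\Omega$, called \emph{sheets}. The entrance $I$ and the exit $O$
consist of the points with last coordinate $\omega_0$ and $\omega_1$,
respectively. The \emph{active set} $Z$ is the part of $I\cup O$ in the sheets
$1,\dots,H$. Thus $|Z\cap I|=|Z\cap O|=P$. We mark the points
$$o=(2,0,\omega_0),\qquad o'=(1,0,\omega_1).$$

Let $\hat z$ be the permutation of $\Z/p\Z\times\Omega$ given by
$$(x,\omega)\hat z=\begin{cases}(x+1,\omega)&\text{if }x\ne-1,\\
(0,\omega\gb)&\text{if }x=-1.\end{cases}$$
Let $z$ agree with $\hat z$ when $\omega\notin\{\omega_0,\omega_1\}$, and fix
all other points. Then $(x,\omega)z^p=(x,\omega\gb)$ for all $(x,\omega)$. We
define the following permutations of $Y$. Each fixes the points not mentioned.
\begin{itemize}
\item $\tau$ acts as $z$ on each of the sheets $1,\dots,H$.
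\item $\rho$ acts as a cycle of length $P$ on each of $Z\cap I$ and $Z\cap O$.
\item $\kappa$ permutes the sheets by the cycle $(1\;2\;\cdots\;H)$.
\item $\ga$ and $\gd$ act on the last coordinate in sheet $0$.
\item $e$ exchanges the sheets $0$ and $1$.
\item $\zeta$ acts as $z$ on sheet $1$ and as $z^{-1}$ on sheet $0$.
\end{itemize}
The permutation $\tau$ fixes $I\cup O$ pointwise and commutes with
$\rho,\kappa,\ga,\gd$ and $\zeta$. Checking on the sheets $0$ and $1$, we see
that
\begin{equation}\label{twist}
\zeta^e=\zeta^{-1},\qquad\tau^{-j}e\tau^j=e\zeta^j\quad(j\in\Z).
\end{equation}
We let $v\in\Z^d$ act on $Y$ as $\tau^{\lambda\cdot v}$, and we put
$R=\{\rho^{\pm1},\kappa^{\pm1},\ga,\gd,e\}$.

\subsection{Fast and slow passage}

If its track is unrestricted, a word can move the whole active entrance to the
exit in far fewer than $P$ steps.

\begin{lemma}\label{fast}
There is a balanced word $\sigma$ over $R\cup\Theta$, of length at most
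$12P/M$, which exchanges $(h,x,\omega_0)$ and $(h,x,\omega_1)$ for all $h\ge1$
and all $x$.
\end{lemma}
\begin{proof}
Take a word $g$ in $\ga,\gb,\gd$, of length $\ell-1$, with
$\omega_0g=\omega_1$. The two points differ only in their last digit, so $g$
fixes $1^{m-1}$ and $\omega_1g=\omega_0$.

For $s\in\{\ga,\gd\}$, the word $ese$ acts as $s$ on sheet $1$ alone. Hence
$(ese\kappa)^H$ acts as $s$ on each of the sheets $1,\dots,H$. Choose
$t\in\Theta$ with $\lambda\cdot t=q$. Then the word $t^H$ acts as $\tau^p$,
that is, as $\gb$ on each of these sheets. Substitute these words for the
letters of $g$, and append the power of $t^{-1}$ which makes the result
balanced. This last power fixes $I\cup O$ pointwise. The length is at most
$6H\ell\le12Hq^5=12P/M$.
\end{proof}

Narrow words are much less efficient.

\begin{lemma}\label{slow}
Let $g$ be a $w$-narrow word over $R\cup\Theta$, of length at most $L$, with
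$k$ occurrences of $e$. Then the number of its crossings from $I$ to $O$ is at
most
$$C_1q^{5\alpha-4}\bigl(2w\sqrt d\,k+c_0ML\bigr)+O(1),$$
where the last term depends only on $w$ and the filter.
\end{lemma}
\begin{proof}
By Lemma \ref{neutral}, we may delete the letters $\rho^{\pm1}$ and use
$\hat z$ instead of $z$ in the action of $\Theta$. Now every letter permutes
the sheets. Follow each sheet as it is moved by $\kappa$ and $e$, and count
separately the crossings of the word that it receives.

An \emph{excursion} of a sheet is a maximal time interval during which its
position is not $0$. Every excursion begins at time $0$ or just after a letter
$e$, so there are at most $H+k$ of them altogether. Their total duration is at
most $HL$. In position $0$, a sheet receives only the letters $\ga$ and $\gd$.
During an excursion of duration $L'$, it receives only powers of $\hat z$.
Their product is $\hat z^{\lambda\cdot v}$, where $v$ is the displacement of
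the track during the excursion. The component of $v$ along $u$ has length at
most $L'$, and the component orthogonal to $u$ has length at most $2w$. By
\eqref{dioph},
$$|\lambda\cdot v|\le2w\sqrt d\,q+c_0q^{-3}L'.$$
Using Lemma \ref{neutral} again, we replace what the sheet receives during the
excursion by $|\lambda\cdot v|$ letters $\hat z^{\pm1}$. Since $H=Mq^4$, the
number of these letters, over all sheets, is at most
$$k'=2w\sqrt d\,q(k+H)+c_0MqL.$$

Next follow each of the $p$ copies of $\Omega$ in a sheet. A letter
$\hat z^{\pm1}$ permutes the copies, applies $\gb$ to exactly one of them, and
applies the identity to the others. So we are counting the crossings of
$(H+1)p$ words in $\ga,\gb,\gd$, which together contain at most $k'$ letters
$\gb$. The result follows from Lemma \ref{grig}, as
$\ell^{\alpha-1}\le q^{5\alpha-5}$.
\end{proof}

\section{An approximate group of intermediate growth}\label{sec-group}

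\emph{In this section we are given, for each odd $n\ge1$, a filter $Y_n$ with
parameters $M_n$ and $\lambda_n$. The parameters will be chosen in the proof of
Theorem \ref{main}.}\smallskip

We write $q_n,Z_n,o_n,o_n'$ for the data of the filter $Y_n$. For even $n\ge0$
we put
$$Y_n=\{0,1,2,3,4\},\qquad Z_n=\{0,1\},\qquad o_n=0,\qquad o_n'=1,$$
with trivial action of $\Z^d$. Thus $\Z^d$ fixes $Z_n$ pointwise for every $n$.
Let $A=\Sym(Y_0)$. We put $R_n=A\setminus\{1\}$ for even $n$, and $R_n=R$ for
odd $n$.

\subsection{The group}

Let
$$B=B_0\times B_1\times B_2\times B_3\times B_4\times\la f\ra,$$
where the factors are as follows. The group $B_0=\{\tilde s:s\in A\}$ is a copy
of $A$. The groups $B_1=\la\tilde\rho\ra$ and $B_2=\la\tilde\kappa\ra$ are
infinite cyclic, $B_3=\la\tilde\ga,\tilde\gd\ra$ is a copy of the dihedral
group $\la\ga,\gd\ra$, and $f$ has order $2$. Finally,
$B_4=\la\tilde e\ra\ltimes\{\bar v:v\in\Z^d\}$, where the involution $\tilde e$
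inverts a copy of $\Z^d$. We let $v\in\Z^d$ act on $B$ by
$\tilde e\mapsto\tilde e\bar v$, fixing that copy of $\Z^d$ and all the other
factors pointwise. Put
$$S_B=(B_0\setminus\{1\})\cup
\{\tilde\rho^{\pm1},\tilde\kappa^{\pm1},\tilde\ga,\tilde\gd,\tilde e,f\}.$$
The group $B\rtimes\Z^d$ is virtually abelian and is generated by
$S_B\cup\Theta$.

For $y\in Y_n\setminus\{o_n\}$ we define a homomorphism
$\phi_{n,y}:B\to\Sym(Y_{n+1})$.
\begin{itemize}
\item If $n$ is even, then $y\in\{1,2,3,4\}$. We project to $B_y$ and send each
generator $\tilde s$ to the permutation $s$ of the filter $Y_{n+1}$. For $y=4$,
we also send $\bar v$ to $\zeta^{\lambda_{n+1}\cdot v}$.
\item If $n$ is odd, then $\phi_{n,y}$ is the projection to $B_0\cong A$ for
$y=o_n'$, and is trivial otherwise.
\end{itemize}
By Section \ref{filterdef}, and in particular \eqref{twist}, these maps are
well defined and $\Z^d$-equivariant. Note that $\phi_{n,y}$ is trivial unless
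$\Z^d$ fixes $y$.

Let $X_n=\prod_{j\ge n}Y_j$ and $\xi_n=(o_n,o_{n+1},\dots)$. We define three
actions on $X_n\times\Z/2\Z$. The letters of $R_n$ act on the coordinate $Y_n$
only. The group $\Z^d$ acts on all the coordinates $Y_j$ simultaneously. An
element $b\in B$ acts on $((y_j)_{j\ge n},\epsilon)$ as follows. If
$(y_j)=\xi_n$, it adds to $\epsilon$ the exponent of $f$ in $b$. Otherwise it
takes the least $j$ with $y_j\ne o_j$ and applies $\phi_{j,y_j}(b)$ to
$y_{j+1}$. By the previous paragraph, the last two actions combine to an action
of $B\rtimes\Z^d$.

Let $N$ be the group of permutations of $X_0\times\Z/2\Z$ generated by $A$ and
$B$. It is finitely generated. It is normalized by $\Z^d$, which commutes with
$A$, and we put
$$\Gamma=N\rtimes\Z^d,\qquad S_n=R_n\cup S_B\cup\Theta.$$
The set $S_0$ generates $\Gamma$. An element of $\Gamma$ is determined by its
action on $X_0\times\Z/2\Z$ together with its image in $\Z^d$.

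A word $g$ over $S_n$ acts by $(y,x)g=(yg,xg_y)$, where $y\in Y_n$ and
$x\in X_{n+1}\times\Z/2\Z$. We call $g_y$ the \emph{section} of $g$ at $y$. The
sections of the letters are as follows.
\begin{itemize}
\item A letter of $R_n$ has trivial sections.
\item A letter of $\Theta$ is its own section at every point.
\item A letter $s\in S_B$ fixes $Y_n$ pointwise. Its section at $o_n$ is $s$.
It has at most one other nontrivial section, which is a letter of $R_{n+1}$.
\end{itemize}
Reading these along the trajectory of $y$, we obtain a word over $S_{n+1}$ for
$g_y$. It is no longer than $g$ and has the same track. Iterating, a word over
$S_0$ has a section over $S_n$ at each point of
$Y_0\times\cdots\times Y_{n-1}$. We call these points the \emph{vertices of
depth $n$}, and denote their number by $T_n$.

\subsection{Narrow words}

Let $\gamma_w(L)$ be the number of elements of $\Gamma$ represented by
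$w$-narrow words over $S_0$ of length at most $L$.

\begin{prop}\label{upper}
There are constants $C_2,C_3$, depending only on $d$ and $c_0$, such that for
every $w$ and every odd $n$,
$$\limsup_{L\to\infty}\frac{\log\gamma_w(L)}L\le
C_3\,\delta\log\Bigl(2+\frac{T_{n+1}}\delta\Bigr),
\quad\text{where }\delta=C_2(w+T_nM_n)\,q_n^{5\alpha-4}.$$
\end{prop}
\begin{proof}
Fix $w$ and $n$. Implied constants may depend on them and on the filters, but
not on $L$. Let $g$ be a $w$-narrow word of length at most $L$. Its $T_n$
sections at depth $n$ are $w$-narrow and have length at most $L$. A letter of
$S_0$ has section $e$ at no more than one vertex of depth $n$, so these
sections contain at most $L$ letters $e$ altogether. The letters of $S_B$ act
trivially on $Y_n$. By Lemma \ref{slow}, for a suitable $C_2$ the sections have
at most $\delta L/2+O(1)$ crossings in $Y_n$ altogether.

Let $g'$ be one of these sections, let $y\in Y_n$, and let $k$ be the number of
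crossings on the trajectory of $y$ under $g'$. The word $g'_y$ acquires a
letter of $S_B$ only when this trajectory is at $o_n\in I$, and a letter of $A$
only when it is at $o_n'\in O$. Between a letter of the first kind and a later
letter of the second kind there is a crossing. So $g'_y$ splits into at most
$2k+2$ blocks, each a word over $S_B\cup\Theta$ or over $A\cup\Theta$. Adding
empty blocks, we may assume that the sections of $g$ at depth $n+1$ consist of
exactly $J$ blocks altogether, where $J=\delta L+O(1)$ does not depend on $g$.
Their lengths $L_1,\dots,L_J$ add up to at most $TL$, where $T=T_{n+1}$.

The groups $B\rtimes\Z^d$ and $A\times\Z^d$ have polynomial growth. So there is
$c$, depending only on $d$, such that the blocks of a given kind and of length
$L_i$ represent at most $(L_i+1)^c$ permutations. The element $g$ is determined
by the following data:
\begin{enumerate}
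\item its image in $\Z^d$, its action on the vertices of depth $n+1$, and the
number of blocks at each vertex ($L^{O(1)}$ choices);
\item the kinds of the blocks ($2^J$ choices);
\item their lengths (at most $\binom{TL+J}J\le3^J(1+TL/J)^J$ choices);
\item the permutations which they represent (at most
$\prod_i(L_i+1)^c\le(1+TL/J)^{cJ}$ choices).
\end{enumerate}
Hence $\log\gamma_w(L)\le J\bigl(\log6+(c+1)\log(1+TL/J)\bigr)+O(\log L)$.
Divide by $L$ and let $L\to\infty$.
\end{proof}

\subsection{Unrestricted words}

We first show that a section at an active point can be prescribed without
disturbing the other active points.

\begin{lemma}\label{lift}
For each $n$ there is a positive integer $K_n$ with the following property. For
every balanced word $g$ over $S_{n+1}$ and every $y\in Z_n$, there is a
balanced word over $S_n$, of length at most $K_n|g|$, which fixes $Z_n$
pointwise, whose section at $y$ acts as $g$, and whose sections at the other
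points of $Z_n$ act trivially.

For even $n$ we can take $K_n=3$. For odd $n$, the number $K_n$ depends only on
the filter $Y_n$.
\end{lemma}
\begin{proof}
Let $s\in S_{n+1}\setminus\Theta$. There are a letter $s'\in S_B$ and distinct
points $y_0,y_1\in Y_n$ such that $s'$ has section $s$ at $y_0$ and trivial
sections outside $\{y_0,y_1\}$. For odd $n$ we can take
$\{y_0,y_1\}=\{o_n,o_n'\}$.

We claim that there is a balanced word $h$ over $R_n\cup\Theta$ with $y_0h=y$
and $y_1h\notin Z_n$. For even $n$, an element of $A$ will do. For odd $n$,
first apply $e$ if $y_1=o_n'$, and $\kappa^{-1}e$ if $y_1=o_n$. This sends
$y_1$ to sheet $0$ and keeps $y_0$ in $Z_n$. Then use $\rho$ and the word
$\sigma$ of Lemma \ref{fast}, which preserve $Z_n$ and together act
transitively on it. This proves the claim.

Being balanced, $h$ acts only on the coordinate $Y_n$. So $h^{-1}s'h$ has the
required properties for $g=s$. Let $K_n$ be the greatest length of these words,
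for one choice of $h$ for each $s$ and $y$. Given any balanced $g$, replace
each of its letters outside $\Theta$ by the corresponding word, and keep its
letters from $\Theta$. Every piece fixes $Z_n$ pointwise. The section at $y$
acts as $g$. At any other point of $Z_n$, the section acts as the product of
the letters of $g$ from $\Theta$, which is trivial.
\end{proof}

Let $r_n$ be the transposition $(0\;1)$ for even $n$, and $\rho$ for odd $n$.
Let $\beta$ be the two-letter word $\tilde r_0\tilde\rho$. For every $n$, the
word $\beta$ fixes $Y_n$ pointwise. Its section is $\beta$ at $o_n$, is
$r_{n+1}$ at $o_n'$, and is trivial elsewhere.

\begin{defn}
A \emph{sweep of size $J$} at level $n$ is a word
$$(\beta r_ng_1)(\beta r_ng_2)\cdots(\beta r_ng_J),$$
where the $g_i$ are balanced words over $S_n$, possibly empty, such that the
points $\xi_np_i^{-1}\in X_n$, $1\le i\le J$, are distinct. Here $p_i$ is the
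product of the first $i-1$ brackets. The \emph{toll} of the sweep is
$\frac1J\sum_i|g_i|$.
\end{defn}

Put $\varepsilon_n=0$ for even $n$, and $\varepsilon_n=12/M_n$ for odd $n$.

\begin{lemma}\label{sweep}
If there is a sweep of size $J$ and toll $\theta$ at level $n+1$, then there is
a sweep of size $|Z_n|J$ and toll at most $\varepsilon_n+3K_n\theta$ at level
$n$.
\end{lemma}
\begin{proof}
Consider the word
$$U=\begin{cases}(\beta r_n)^2&\text{if $n$ is even},\\
(\beta r_n)^P\sigma(\beta r_n)^P\sigma^{-1}&\text{if $n$ is odd},\end{cases}$$
where $P$ and $\sigma$ belong to the filter $Y_n$. It consists of $|Z_n|$
copies of $\beta r_n$ and of balanced words of total length at most
$\varepsilon_n|Z_n|$. It fixes $Z_n$ pointwise. Each $y\in Z_n$ is at $o_n$ for
exactly one of the copies of $\beta$, and at $o_n'$ for exactly one. The
sections of $\sigma$ act trivially. Writing $r=r_{n+1}$, the section $U_y$
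therefore acts as $\beta r$ or as $r\beta$. Put $c_y=1$ in the first case and
$c_y=r$ in the second, so that $U_y$ acts as $c_y(\beta r)c_y^{-1}$.

Let $g_i$ and $p_i$ belong to the given sweep. If $g_i$ is empty, let
$\hat g_i$ be empty. Otherwise let $\hat g_i$ be the product, over $y\in Z_n$,
of the words given by Lemma \ref{lift} for $c_yg_ic_y^{-1}$ and $y$. Then
$|\hat g_i|\le3K_n|Z_n||g_i|$. The word
$$U\hat g_1U\hat g_2\cdots U\hat g_J$$
has the form of a sweep of size $|Z_n|J$, with the stated bound on the toll.

It remains to check that the points are distinct. The product
$U\hat g_1\cdots U\hat g_{i-1}$ fixes $y\in Z_n$, and its section there acts as
$c_yp_ic_y^{-1}$. Continue into the $i$-th copy of $U$, and stop just before
the $\beta$ for which $y$ is at $o_n$. The section at $y$ now acts as $c_yp_i$.
So the point which this prefix takes to $\xi_n$ is
$(y,\xi_{n+1}p_i^{-1}c_y^{-1})$. These points are distinct for distinct pairs
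$(y,i)$.
\end{proof}

\begin{prop}\label{lower}
If $M_n\ge2^n\prod_{j<n}(3K_j)$ for every odd $n$, then $\Gamma$ has
exponential growth.
\end{prop}
\begin{proof}
For any $k$, the word $\beta r_k$ is a sweep of size $1$ and toll $0$ at level
$k$. Applying Lemma \ref{sweep} $k$ times, we obtain a sweep $g$ at level $0$,
of size $J\ge2^k$ and toll at most
$$\sum_{n<k}\varepsilon_n\prod_{j<n}(3K_j)\le12\sum_{n\text{ odd}}2^{-n}=8.$$
Thus $|g|\le11J$. For $E\sub\{1,\dots,J\}$, insert the letter $f$ before the
$i$-th bracket of $g$ for each $i\in E$. The new word represents
$\bigl(\prod_{i\in E}p_ifp_i^{-1}\bigr)g$. The permutation $p_ifp_i^{-1}$
exchanges the two points of $X_0\times\Z/2\Z$ over $\xi_0p_i^{-1}$ and fixes
all others. So different sets $E$ give different elements, and the ball of
radius $12J$ in $\Gamma$ has at least $2^J$ elements. Here $J$ is arbitrarily
large. Since the sizes of balls are submultiplicative, the growth rate of
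$\Gamma$ is at least $2^{1/12}$.
\end{proof}

\subsection{Choice of the parameters}

We can now prove the main result.

\begin{theorem}\label{main}
For every admissible $u\in\R^d$ there is a semidirect product
$\Gamma=N\rtimes\Z^d$, with $N$ finitely generated, such that:

\noindent(i) $\Lam_u$ is a geometrically finitely generated approximate group
of intermediate internal growth.

\noindent(ii) Every approximate group commensurable with $\Lam_u$, in any group
containing $\Gamma$, has exponential external growth.
\end{theorem}
\begin{proof}
We choose the filters by recursion. Let $n$ be odd, and assume that $Y_j$ has
been chosen for $j<n$. This determines $T_n$ and $K_0,\dots,K_{n-1}$. Put
$M_n=2^n\prod_{j<n}(3K_j)$. Consider the bound in Proposition \ref{upper} for
$w=n$, as a function of $q_n$. The number $\delta$ is a fixed multiple of
$q_n^{5\alpha-4}$, where $5\alpha-4<0$, and $T_{n+1}\le4T_nM_n^2q_n^{14}$. So
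the bound tends to $0$ as $q_n\to\infty$. Since $u$ is admissible, we can
choose $\lambda_n$ satisfying \eqref{dioph}, with $q_n=\|\lambda_n\|\ge2$ so
large that the bound is at most $1/n$.

Let $\Gamma$ be the resulting group. By Proposition \ref{lower} and Lemma
\ref{tube}, $\Lam_u$ is a geometrically finitely generated approximate group
and (ii) holds.

Given $w$, we have $\gamma_w\le\gamma_n$ for every odd $n\ge w$. Hence
$\gamma_w$ is subexponential. A word over $S_0$ whose prefixes all lie in
$\Lam_u^{+r}$ is $(\sqrt d+r)$-narrow, so by Lemma \ref{criterion} the internal
growth of $\Lam_u$ is subexponential. By Fact \ref{gromov} and (ii), it is not
polynomial.
\end{proof}

Our filters are chosen very sparsely, and the proof gives no explicit
subexponential bound on the internal growth. This leaves the following
question.\medskip

\noindent\textbf{Question.} \emph{Let $\Lam$ be a geometrically finitely
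generated approximate group whose internal growth is at most $\exp(L^\eta)$,
for some $\eta<1$. Is $\Lam$ commensurable with an approximate group of
subexponential external growth?}

\end{document}
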